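# Wilson's Grassmannian for all Kleinian groups and for wild quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranovsky, Ginzburg and Kuznetsov related an adelic Grassmannian, submodules of a localized projective module, and Nakajima quiver varieties. They assumed a cyclic group $\Gamma\subset SL_2(\mathbb C)$ and a generic parameter. We construct the adelic Grassmannian for every finite $\Gamma$ and, up to Morita equivalence, for every parameter of nonzero trace. We prove Wilson's decomposition in this generality. We also extend the correspondence between submodules and quiver varieties to all quivers without sources, over any field and for any parameter.

## 1. Introduction

### 1.1 Known results

Wilson [Wi] decomposed the adelic Grassmannian into Calogero–Moser spaces. By Cannings–Holland [CH], the same Grassmannian classifies ideals of the Weyl algebra; see also [BW]. Baranovsky, Ginzburg and Kuznetsov [BGK2] extended this to any rank and to the algebras $\mathsf D_\tau(\Gamma)=\mathbb C\langle x,y\rangle\#\Gamma/([y,x]-\tau)$, for **cyclic** $\Gamma$ and **generic** $\tau$. Their De Rham functor needs a $\Gamma$-stable line in $\mathbb C^2$, which forces $\Gamma$ to be cyclic.

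The strongest related results I know are the following.

* For every $\Gamma$, quiver varieties classify framed sheaves on a noncommutative plane [BGK1]. The corresponding monads were recently recovered by Floer theory [HLT]. These works give no adelic Grassmannian.
* The cyclic, generic, rank one case has explicit algebraic treatments [Es, BCE].
* The Calogero–Moser correspondence holds for differential operators on smooth curves [BN, BC].
* Wilson's factorization holds for complex reflection groups [Be]. Among the wreath products $\Gamma\wr S_n$, this covers cyclic $\Gamma$.
* For general quivers, the *Lagrangian* quiver varieties are Grassmannians of submodules [Lu, ST].

### 1.2 Notation

Let $Q$ be a finite quiver, $\Bbbk$ a field, $A=\Bbbk Q$ and $A_0=\bigoplus\Bbbk e_i$. An arrow $a:i\to j$ satisfies $a=e_iae_j$, and modules are right modules. We write $\otimes$ and $\operatorname{Hom}_0$ for the operations over $A_0$, and $D$ for the $\Bbbk$-dual. Let $E$ and $E^*$ be the spans of the arrows $a$ and of the reversed arrows $a^*$. For $\lambda\in A_0$, the deformed preprojective algebra [CBH] is
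$$\Pi=\Bbbk\overline Q\Big/\Big(\sum_a(aa^*-a^*a)-\lambda\Big).$$
Let $F_j\subset\Pi$ be the span of the paths with at most $j$ starred arrows. For an $A$-module $M$, filter $M_\Pi=M\otimes_A\Pi$ by the subspaces $MF_j$. Submodules carry the induced filtration.

For $A$-modules $V,M$ put $C(V,M)=\operatorname{Hom}_0(V\otimes E^*,M)$. An element is a family of maps $h_a:Ve_j\to Me_i$, one for each $a:i\to j$. Define
$$\partial:C(V,M)\to\operatorname{Hom}_0(V,M),\qquad(\partial h)(u)=\sum_a\big(h_a(ua)-h_a(u)a\big).$$
A $\Pi$-module structure on an $A$-module $M$ is thus an element $y\in C(M,M)$ with $\partial y=\lambda$.

Fix a finite-dimensional $A_0$-module $W$. A *framed representation* consists of a finite-dimensional $A$-module $V$, an element $Y\in C(V,V)$, and $A_0$-maps $I:W\to V$, $J:V\to W$ with
$$\partial Y+IJ=\lambda .$$
It is *stable* if no proper $Y$-stable submodule contains $I(W)$. Let $\mathfrak M_\lambda(v,W)$ be the set of isomorphism classes of stable framed representations with dimension vector $v$. Over $\mathbb C$ this is Nakajima's quiver variety [Na].

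### 1.3 New results

Put $P=W\otimes A$. We shall choose an $A$-module $G\supset P$, playing the role of $W\otimes\mathbb C(x)$, such that $\operatorname{gr}P_\Pi\subset\operatorname{gr}G_\Pi$. Define
$$\operatorname{Gr}_v(G)=\{\Pi\text{-submodules }N\subset G_\Pi:\ \operatorname{gr}N\subset\operatorname{gr}P_\Pi,\ \ \underline{\dim}(\operatorname{gr}P_\Pi/\operatorname{gr}N)=v\}.$$

**Theorem A.** *Suppose $Q$ has no sources, and let $G$ be the module of Laurent series constructed in §4. For all $\Bbbk,\lambda,W,v$ there is an explicit bijection*
$$\mathfrak M_\lambda(v,W)\cong\operatorname{Gr}_v(G).$$
*Every $N\in\operatorname{Gr}_v(G)$ is finitely generated. It is projective if $\Pi$ has no nonzero finite-dimensional module.*

Every connected graph other than a tree has an orientation without sources. To an arbitrary quiver one can add a vertex carrying a loop and an arrow to each source, and extend $v,W$ by zero. So every $\mathfrak M_\lambda(v,W)$, for every quiver, is such a Grassmannian.

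Now let $\Bbbk=\mathbb C$, and let $Q$ be an affine quiver with any orientation and minimal imaginary root $\delta$. These quivers give all the algebras $\mathsf D_\tau(\Gamma)$ up to Morita equivalence, and $\lambda\cdot\delta$ is the trace of $\tau$ on $\mathbb C\Gamma$ [CBH]. The defect of a dimension vector is $\operatorname{def}v=\langle\delta,v\rangle$, for the Euler form.

If $Q$ is an oriented cycle, we call every finite-dimensional module regular, and no nonzero module preinjective. We assume:

$$(\dagger)\qquad\lambda\cdot\delta\ne0,\ \text{ and }\ \lambda\cdot\underline{\dim}X\neq0\ \text{ for all indecomposable preinjective }X.$$

This holds if $\lambda$ is *generic*, meaning orthogonal to no root. For the oriented cycle it says only that $\lambda\cdot\delta\neq0$. Every $\lambda$ with $\lambda\cdot\delta\ne0$ satisfies $(\dagger)$ after a Morita equivalence (Lemma 6).

The regular modules form tubes indexed by $p\in\mathbb X$. Here $\mathbb X=\mathbb A^1$ for an oriented cycle and $\mathbb X=\mathbb P^1$ otherwise. Let $S_1,\dots,S_{m_p}$ be the simple objects of the tube $p$, in cyclic order. Divide the numbers
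$$\mu_n=\lambda\cdot(\underline{\dim}S_1+\dots+\underline{\dim}S_n),\qquad1\le n\le m_p,$$
into classes $c$ modulo $(\lambda\cdot\delta)\mathbb Z$. Let $k_{p,c}$ be the number of indices $n$ in the class $c$.

Put $\Lambda_l=\mathbb C[\nu]/\nu^l$. Let $\mathsf{Sato}^{(k)}_r$ be the set of tuples of complex subspaces $C_l\subset\Lambda_l((t))^r$, $1\le l\le k$, such that:

* $C_l$ contains $t^n\Lambda_l[[t]]^r$ with finite codimension for $n\gg0$;
* every $\mathbb C[\nu]$-linear map $\Lambda_l\to\Lambda_{l'}$ carries $C_l$ into $C_{l'}$.

For $k=1$ this is the algebraic Sato Grassmannian of rank $r$. Define the **adelic Grassmannian** by
$$\mathsf{Gr}^{\rm ad}_r(Q,\lambda)=\prod_{p\in\mathbb X}{}'\ \prod_c\mathsf{Sato}_r^{(k_{p,c})}.$$
Almost all $m_p$ equal $1$, and the prime means that almost all components equal $\mathbb C[[t]]^r$.

Call an $A$-module *torsion* if it is a directed union of finite-dimensional regular modules. Let $G$ be the localization of $P$ at the regular modules (§5). A submodule $N\subset G_\Pi$ is *fat* if it is finitely generated and $G_\Pi/N$ is torsion. It has *trivial symbol* if $\operatorname{gr}_jN=\operatorname{gr}_jP_\Pi$ for $j\gg0$.

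**Theorem B.** *Let $Q$ be affine, assume $(\dagger)$, and put $r=\sum_i\delta_i\dim We_i$.*

1. *The fat submodules of $G_\Pi$ are in bijection with $\mathsf{Gr}^{\rm ad}_r(Q,\lambda)$.*
2. *Those with trivial symbol are in bijection with $\bigsqcup_v\mathfrak M^{\rm reg}_\lambda(v,W)$. Here $\mathfrak M^{\rm reg}$ is the open subset where $V$ is a regular $A$-module. For an oriented cycle it is the whole variety.*
3. *Let $r=1$, and let $C^+$ be the point corresponding to $P_\Pi$. Let $\operatorname{ind}_pC$ be the sum over $c$ of the relative dimension of $C$ and $C^+$ in the last component $l=k_{p,c}$. Then*
$$\{C\in\mathsf{Gr}^{\rm ad}_1(Q,\lambda):\operatorname{ind}_pC=0\text{ for all }p\}\ \cong\bigsqcup_{\operatorname{def}v=0}\mathfrak M_\lambda(v,W).$$

For generic $\lambda$ all $k_{p,c}$ equal $1$. The oriented cycle with generic $\lambda$ is the case of [BGK2].

In types $D$ and $E$, part (3) is Wilson's theorem for non-cyclic groups. For the binary icosahedral group and generic $\lambda$, there are $2$, $3$ and $5$ Sato Grassmannians at three points of $\mathbb P^1$, and one at every other point. The pieces with $v=n\delta$ are the Calogero–Moser spaces of $\Gamma\wr S_n$ [EG].

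**Scope.** As in [BGK2], the bijections are bijections of sets. For acyclic $Q$ and $r>1$, Theorem B describes only the open sets $\mathfrak M^{\rm reg}$. For oriented cycles the main novelty is part (1) at non-generic parameters, since that is the step where [BGK2] needs genericity.

**Sources of ideas.** The partial modules of Lemma 2 are a quiver version of the Koszul data of [BN]. The element $\psi$ of §3 generalizes the resolvent used in [BGK2, §5]. Localizing $\Pi$ along $A$ goes back to Crawley-Boevey [CB2], whose functoriality results also motivate Lemma 8.

## 2. Filtered modules

For an $A$-module $M$, put $\eta_a(u)=u\otimes a^*\otimes1\in M\otimes E^*\otimes A$. Let $d_M:M\otimes A\to M\otimes E^*\otimes A$ be the $A$-linear extension of $\partial\eta$:
$$d_M(u\otimes q)=\sum_a(ua\otimes a^*\otimes q-u\otimes a^*\otimes aq).$$
Put $M(0)=M$, $M(1)=\operatorname{coker}d_M$ and $M(j+1)=M(j)(1)$. Write $ua^*\in M(1)$ for the class of $\eta_a(u)$. The functor $M\mapsto M(1)$ is right exact, and
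$$\operatorname{Hom}_A(M(1),M')=\{h\in C(M,M'):\partial h=0\}.\tag{1}$$

Call $M$ *good* if every $d_{M(j)}$ is injective. Good modules are closed under direct limits and, by the snake lemma, under extensions. The functors $M\mapsto M(j)$ preserve short exact sequences of good modules.

If $Q$ has no sources, $d_M$ raises the maximal path length of any nonzero element by exactly one. In that case every module is good.

**Lemma 1.** *Let $V$ be a finite-dimensional $A$-module and $U$ an $A_0$-module. Every $g\in\operatorname{Hom}_0(V,U\otimes A)$ is uniquely of the form $\partial h+g_0$, with $h\in C(V,U\otimes A)$ and $g_0\in\operatorname{Hom}_0(V,U)$.*

*Proof.* Grade $U\otimes A$ by path length. All maps from $V$ have bounded degree. The first term of $\partial$ preserves degree. The second term is a bijection from elements $h$ of degree $n$ to maps $g$ of degree $n+1$. Induction on the top degree gives both claims. ∎

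**Lemma 2.** *Let $Z_{-1}\subset Z_0$ be $A$-modules with $M=Z_0/Z_{-1}$ good. Let $y\in C(Z_{-1},Z_0)$ satisfy $\partial y=\lambda$. Let $Z$ be the quotient of $(Z_0)_\Pi$ by the relations $za^*=y_a(z)$, $z\in Z_{-1}$. Then $Z_0$ embeds in $Z$. The submodules $Z_j=Z_0F_j$ satisfy $Z_j/Z_{j-1}=M(j)$ for $j\geq0$, compatibly with the action of the $a^*$.*

*Proof.* In $Z_0\oplus(Z_0\otimes E^*\otimes A)$, impose the $A$-linear relations $\eta_a(z)=y_a(z)$ for $z\in Z_{-1}$. This gives an extension
$$0\to Z_0\to X\to M\otimes E^*\otimes A\to0.$$
The map $Z_0\otimes A\to X$ given by $z\otimes q\mapsto d_{Z_0}(z\otimes q)-z\lambda q$ vanishes on $Z_{-1}\otimes A$. It therefore induces a lift of the injective map $d_M$. Its cokernel $Z_1$ contains $Z_0$, and $Z_1/Z_0=M(1)$.

The class of $\eta$ is an element $y'\in C(Z_0,Z_1)$ extending $y$, with $\partial y'=\lambda$. Iterate the construction. The union of the $Z_j$ is a $\Pi$-module with the universal property of $Z$. ∎

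Taking $Z_{-1}=0$ gives $\operatorname{gr}_jM_\Pi=M(j)$ for good $M$. Hence $M\mapsto M_\Pi$ also preserves short exact sequences of good modules.

**Lemma 3.** *Suppose $Q$ has no sources or is acyclic, and let $M$ be good.*

(a) *No nonzero submodule of $M$ is killed by all the maps $a^*:M\to M(1)$.*

(b) *Let $X\supset M$ be an $A$-module with $\dim X/M<\infty$. Suppose $y\in C(X,M(1))$ extends the maps $a^*$, and $\partial y=0$. Then $X=M\oplus X'$ for a submodule $X'$ killed by $y$.*

*Proof.* (a) If $Q$ has no sources, the image of $d_M$ contains no nonzero element of path length zero. Since an arrow ends at each vertex, the claim follows.

If $Q$ is acyclic, we may assume that the submodule $T$ is finite-dimensional. Write $\eta|_T=d_M\circ h$ with $h\in C(T,M\otimes A)$. Applying $\partial$ and cancelling $d_M$ gives $u\otimes1=(\partial h)(u)$ for $u\in T$. By Lemma 1, $T=0$.

(b) Lift $y$ to $\tilde y\in C(X,M\otimes E^*\otimes A)$ extending $\eta$. Then $\partial\tilde y=d_M\circ g$, where $g\in\operatorname{Hom}_0(X,M\otimes A)$ and $g(u)=u\otimes1$ on $M$.

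The difference between $g$ and an $A_0$-linear retraction $X\to M$ factors through $X/M$. By Lemma 1 we can subtract some $d_M\circ h$ from $\tilde y$, with $h\in C(X/M,M\otimes A)$, so that $g$ itself becomes a retraction $X\to M$.

Now $h'=\tilde y-\eta\circ g$ is defined on $X/M$, and
$$(\partial h')(z)=\sum_a\big(g(z)a-g(za)\big)\otimes a^*\otimes1.$$
The right side has path length zero. Uniqueness in Lemma 1 shows that $h'=0$ and that $g$ is $A$-linear. Take $X'=\ker g$. ∎

## 3. The basic bijection

In this section $Q$ has no sources or is acyclic. We assume that $A$ and $R=G/P$ are good. Thus $0\to P(j)\to G(j)\to R(j)\to0$ is exact. Iterating Lemma 3(a) gives:

$(*)$ If $0\neq z\in R(d)$ and $j\ge0$, then $zf\ne0$ in $R(d+j)$ for some path $f$ with exactly $j$ stars.

**Theorem 4.** *The set $\operatorname{Gr}_v(G)$ is in bijection with the isomorphism classes of tuples $\xi=(V,Y,I,J,\psi)$, where $(V,Y,I,J)$ is stable of dimension vector $v$, and $\psi\in C(V,G)$ satisfies $\partial\psi=J$.*

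*Proof.* **Step 1: construction.** Extend $I$ to an $A$-map $P\to V$, and form the pushout
$$V^+=(V\oplus G)/\{(Iu,-u):u\in P\}.$$
Then $V\subset V^+$ and $V^+/V=R$. In $V^+$ we have $\partial(Y+\psi)=\partial Y+IJ=\lambda$. Lemma 2 gives a $\Pi$-module $Z=Z(\xi)$ with $Z_{-1}=V$ and $Z_j/Z_{j-1}=R(j)$. This does not use stability.

Let $\varphi:G_\Pi\to Z$ be the natural map. Put $\bar F_j=\varphi(GF_j)$ and $\bar F_{-1}=0$. On graded pieces $\varphi$ is the surjection $G(j)\to R(j)$. Hence $Z_j=V+\bar F_j$, and $N=\ker\varphi$ satisfies $\operatorname{gr}_jN\subset P(j)$.

The submodule $V\cap\operatorname{im}\varphi$ contains $I(W)$. It is $Y$-stable because $Y_au=ua^*-\varphi(\psi_au)$. By stability it equals $V$. So $\varphi$ is onto and $Z_j=\bar F_j$ for $j\gg0$. Moreover
$$P(j)/\operatorname{gr}_jN\cong(\bar F_j\cap Z_{j-1})/\bar F_{j-1}\cong(V\cap\bar F_j)/(V\cap\bar F_{j-1}).$$
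Thus $N\in\operatorname{Gr}_v(G)$.

**Step 2: normal form.** Let $\varphi:G\to Z$ be an $A$-map to any $\Pi$-module. Let $V\subset Z$ be a finite-dimensional $A$-submodule such that
$$\{g\in G:\varphi(g)\in V\}=P,\qquad Va^*\subset V+\varphi(G)\ \text{ for all }a.\tag{2}$$
Choose $Y,\psi$ with $ua^*=Y_au+\varphi(\psi_au)$ for $u\in V$. Then $\lambda=\partial Y+\varphi\circ\partial\psi$, so $\partial\psi$ takes values in $P$.

The other choices are exactly $(Y+\varphi h,\psi-h)$ with $h\in C(V,P)$. By Lemma 1, there is exactly one choice for which $J=\partial\psi$ takes values in $W$. With $I=\varphi|_W$ we get $\partial Y+IJ=\lambda$.

**Step 3: injectivity.** In the situation of Step 1,
$$V=\{z\in G_\Pi/N:\ zF_{j+1}\subset\bar F_j\text{ for }j\gg0\}.$$
Indeed $VF_{j+1}\subset Z_j$, and the opposite inclusion follows from $(*)$. So $N$ determines $V$, and by Step 2 it determines $\xi$.

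**Step 4: surjectivity.** Let $N\in\operatorname{Gr}_v(G)$ and $Z=G_\Pi/N$. Define $\varphi$ and $\bar F_j$ as before. The graded module of $\bar F$ contains the finite-dimensional submodule $\Omega=\bigoplus P(j)/\operatorname{gr}_jN$, with quotient $\bigoplus R(j)$. For $d\ge-1$ put
$$Z_d=\{z\in Z:zF_j\subset\bar F_{d+j}\text{ for }j\gg0\}.$$
These are increasing $A$-submodules, with $\bar F_d\subset Z_d$ and $Z_dF_j\subset Z_{d+j}$.

Suppose $z$ has $\bar F$-degree $e$. Then $z\in Z_{e-1}$ if and only if its leading term lies in $\Omega$. One direction is $(*)$. The other holds because $\Omega$ vanishes in large degrees. This has two consequences.

* Each $Z_d/\bar F_d$ is finite-dimensional, and it is zero for $d\gg0$.
* For $d\geq0$, $R(d)$ embeds in $X_d=Z_d/Z_{d-1}$ with finite codimension, with equality for $d\gg0$.

No nonzero submodule of $X_d$ is killed by all the maps $a^*:X_d\to X_{d+1}$. Indeed, if $zF_1\subset Z_d$, then $zF_{j+1}\subset Z_{d+j}=\bar F_{d+j}$ for $j\gg0$, so $z\in Z_{d-1}$.

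By Lemma 3(b), $X_{d+1}=R(d+1)$ therefore implies $X_d=R(d)$. Descending induction gives $X_d=R(d)$ for all $d\ge0$.

The case $d=0$ shows that the finite-dimensional module $V=Z_{-1}$ satisfies (2). Step 2 supplies a tuple $\xi$. The resulting map $Z(\xi)\to Z$ is an isomorphism on all graded pieces, hence an isomorphism.

It remains to check stability. A $Y$-stable submodule $V'\supset I(W)$ gives a tuple $\xi'$ by restriction. The map $Z(\xi')\to Z$ is an isomorphism on the graded pieces of degree $\geq0$, so its image meets $V$ in $V'$. That image contains $\varphi(G_\Pi)=Z$. Hence $V'=V$. Finally, $\underline{\dim}V=v$ by Step 1. ∎

**Proposition 5.** *Every $N\in\operatorname{Gr}_v(G)$ is finitely generated. If $V$ is good and $\Pi$ has no nonzero finite-dimensional module, then $N$ is projective.*

*Proof.* Write $u\circ b$ for the action on $V$ of an arrow $b$ of $\overline Q$, with $a^*$ acting by $Y_a$. Consider the usual ADHM complex
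$$V\otimes\Pi\xrightarrow{\alpha}\big(V\otimes(E\oplus E^*)\oplus W\big)\otimes\Pi\xrightarrow{\beta}V\otimes\Pi,$$
where $\beta(u\otimes b\otimes1)=u\otimes b-(u\circ b)\otimes1$, $\beta(w\otimes1)=Iw\otimes1$, and
$$\alpha(u\otimes1)=\sum_a\big(u\otimes a\otimes a^*+ua\otimes a^*\otimes1-u\otimes a^*\otimes a-Y_au\otimes a\otimes1\big)-Ju\otimes1.$$
Let $\Psi$ be the $\Pi$-map from the middle term to $G_\Pi$ given by $0$ on $V\otimes E$, by $\psi$ on $V\otimes E^*$, and by the inclusion on $W$. By construction $Z(\xi)=\operatorname{coker}(\beta,-\Psi)$. Hence $N=\Psi(\ker\beta)$.

The map $V\to\operatorname{coker}\beta$ is onto, and its kernel is a $Y$-stable submodule containing $I(W)$. So $\beta$ is onto, $\ker\beta$ is finitely generated projective, and $N$ is finitely generated.

Now let $V$ be good. The quotient of the middle term by $\operatorname{im}\alpha+V\otimes E\otimes\Pi$ is $\tilde P_\Pi$, where $\tilde P=\operatorname{coker}(d_V,-J)$. There is an exact sequence $0\to P\to\tilde P\to V(1)\to0$. The map $\tilde P_\Pi\to V_\Pi$ induced by $\beta$ has leading part $\tilde P(j)\to V(j+1)$. A nonzero element of its kernel therefore has leading term in $P(j)$, and is not killed by $\Psi$.

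Also $\beta$ is injective on $V\otimes E\otimes\Pi$, because $0\to V\otimes E\otimes A\to V\otimes A\to V\to0$ consists of good modules. It follows that $N\cong\ker\beta/\operatorname{im}\alpha$.

Just as for $\beta$, the cokernel of $\operatorname{Hom}_\Pi(\alpha,\Pi)$ is spanned by the image of $DV$. If $\Pi$ has no nonzero finite-dimensional module, this cokernel vanishes. Then $\alpha$ splits and $N$ is projective. ∎

## 4. Proof of Theorem A

For each vertex $i$ choose an arrow $a_i$ ending at $i$. Put $W^0=W$. Let $W^{n+1}$ be the vector space $W^n$, with each component $W^ne_i$ moved to the starting vertex of $a_i$. The maps $w\mapsto w\otimes a_i$ give embeddings
$$P=W^0\otimes A\subset W^1\otimes A\subset\cdots.$$
Give $W^n$ degree $-n$ and the arrows degree $1$. The union is a graded module $\bigoplus_{d\in\mathbb Z}G_d$, in which every multiplication map $G_d\otimes E\to G_{d+1}$ is bijective.

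Let $G$ be the module of formal series $\sum_{d\le d_0}g_d$, with $g_d\in G_d$. For the Jordan quiver, $G=W((x^{-1}))$.

Let $V$ be finite-dimensional. The second term of $\partial:C(V,G)\to\operatorname{Hom}_0(V,G)$ is a bijection of degree $1$, and the first term has degree $0$. So a geometric series inverts $\partial$, and $\partial\psi=J$ has exactly one solution. All modules are good, so Theorem A follows from Theorem 4 and Proposition 5. ∎

## 5. Affine quivers and the proof of Theorem B(2)

From now on $Q$ is affine and $\Bbbk=\mathbb C$. Then $Q$ is either acyclic or an oriented cycle, and $\Pi$ is noetherian [CBH]. We use the following standard facts; see [DR], [Ri, §§4–5], [CB1] and [AS, §1].

**(T1)** Let $Q$ be acyclic. A finite-dimensional indecomposable is preprojective, regular or preinjective according as its defect is negative, zero or positive. In this order, there are no nonzero maps from a later class to an earlier one, and $\operatorname{Ext}^1(\text{earlier},\text{later})=0$. Each class is closed under extensions. Preprojectives are closed under submodules and preinjectives under quotients. Also $\operatorname{def}(e_iA)=-\delta_i$.

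For finite-dimensional $M$, the map $d_M$ is the $A$-dual of the standard resolution of $DM$. So $M(1)$ is the inverse Auslander–Reiten translate of $M$, and $d_M$ is injective if $M$ has no injective summand. Hence $M\mapsto M(1)$ preserves the three classes, and preprojective and regular modules are good. If $X$ is preinjective, then $X(j)=0$ for $j\gg0$.

**(T2)** The regular modules form a category $\mathcal T=\bigoplus_p\mathcal T_p$, closed under kernels, cokernels and extensions. The tube $\mathcal T_p$ is equivalent to the category of finite-dimensional nilpotent representations of the oriented $m_p$-cycle. The dimension vectors of its simple objects add up to $\delta$, and $T\mapsto T(1)$ is an autoequivalence of $\mathcal T_p$. Torsion modules are also closed under kernels, cokernels and extensions, and they decompose over $p$. They are good, being direct limits of good modules.

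**(T3)** The universal localization $G\supset P$ at $\mathcal T$ has torsion quotient $R=G/P$. It satisfies $\operatorname{Hom}_A(T,G)=\operatorname{Ext}^1_A(T,G)=0$ for $T\in\mathcal T$.

For the oriented $m$-cycle, let $x$ be the sum of the arrows. Then (T2) and (T3) are elementary, with $G=P\otimes_{\mathbb C[x^m]}\mathbb C(x^m)$. Here $N$ is fat exactly when $qP_\Pi\subset N\subset q^{-1}P_\Pi$ for some nonzero $q\in\mathbb C[x^m]$. This is the definition in [BGK2], and trivial symbol is their condition $\mathsf{Symb}(N)=\mathcal W_0$.

By (1), (T2) and (T3),
$$\partial:C(T,G)\to\operatorname{Hom}_0(T,G)\quad\text{is bijective for }T\in\mathcal T,\tag{3}$$
since its kernel and cokernel are $\operatorname{Hom}_A(T(1),G)$ and $\operatorname{Ext}^1_A(T(1),G)$.

**Proof of Theorem B(2).** Let $N$ be fat with trivial symbol. By $(*)$, $\operatorname{gr}_jN\subset P(j)$ for all $j$. Each quotient $P(j)/\operatorname{gr}_jN$ is finite-dimensional. This is clear for acyclic $Q$, and for a cycle the quotient is finitely generated and torsion. Hence $N\in\operatorname{Gr}_v(G)$ for some $v$.

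Conversely, any $N\in\operatorname{Gr}_v(G)$ is finitely generated and has trivial symbol. In $Z=G_\Pi/N$, the quotient $Z/V$ is filtered by the $R(j)$, so it is torsion. By (T2), $Z$ is torsion if and only if $V$ is regular. In that case $\psi$ exists and is unique by (3). Now apply Theorem 4. ∎

The next lemma justifies the claim about $(\dagger)$ made in §1.

**Lemma 6.** *If $\lambda\cdot\delta\ne0$, then some Weyl conjugate of $\lambda$ satisfies $(\dagger)$. Weyl conjugate parameters give Morita equivalent algebras.*

*Proof.* The second statement is in [CBH, §5]. For the first, assume $Q$ is acyclic. Only finitely many roots are orthogonal to $\lambda$, since there is at most one in each class modulo $\delta$.

The defect vanishes on $\delta$, so a positive multiple of it is the pairing with an element of the root lattice. Hence the Weyl group contains the translations $\alpha\mapsto\alpha-n\operatorname{def}(\alpha)\delta$ for arbitrarily large $n$. For large $n$, such a translation sends each of our finitely many roots of positive defect to a negative root. Preinjective dimension vectors are positive roots of positive defect, so the translated parameter satisfies $(\dagger)$. ∎

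Assume $(\dagger)$ from now on. Let $\mathcal C$ be the category of $\Pi$-modules that are torsion over $A$. By Lemma 2, $T\mapsto T_\Pi$ is an exact functor from torsion modules to $\mathcal C$, and it respects the decomposition over $p$. Consequently $\mathcal C=\prod_p\mathcal C_p$. By adjunction, injective objects of $\mathcal C$ are injective among torsion $A$-modules.

**Lemma 7.** (a) *No nonzero preinjective $A$-module has a $\Pi$-module structure.*

(b) *$\mathcal C$ is closed under $\Pi$-submodules.*

*Proof.* (a) Composing the maps $a^*$ with a projection gives a $\Pi$-structure on an indecomposable summand $X$. Taking the trace of $\partial y=\lambda$ gives $\lambda\cdot\underline{\dim}X=0$, contrary to $(\dagger)$.

(b) This is clear for a cycle, so let $Q$ be acyclic. If $X$ is preinjective, the layers of $X_\Pi$ are quotients of the $X(j)$. So $X_\Pi$ is finite-dimensional and preinjective, and it vanishes by (a).

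Let $M$ be a submodule of $Z\in\mathcal C$, and let $M_0\subset M$ be a finite-dimensional $A$-submodule. Choose a minimal regular $T\subset Z$ containing $M_0$. By minimality and (T1), $X=T/M_0$ is preinjective. The map $X\to Z/M$ factors through $X_\Pi=0$, so $T\subset M$. Thus $M$ is torsion. ∎

## 6. The local categories

For $A$-modules $M,T$, let $K(M,T)$ be the complex
$$\operatorname{Hom}_0(M,T)\to\operatorname{Hom}_0(M\otimes E,T),\qquad f\mapsto\big(u\otimes a\mapsto f(ua)-f(u)a\big).$$
Its cohomology groups are $\operatorname{Hom}_A(M,T)$ and $\operatorname{Ext}^1_A(M,T)$. If $\dim T<\infty$, the trace pairing identifies $K(M,T)$, up to sign, with the dual of $\partial:C(T,M)\to\operatorname{Hom}_0(T,M)$. In particular, (3) gives
$$\operatorname{Hom}_A(G,T)=\operatorname{Ext}_A^1(G,T)=0\qquad(T\in\mathcal T).\tag{4}$$

Fix $p$ and put $m=m_p$. Let $B$ be the path algebra of the cycle with vertices $\mathbb Z/m$ and arrows $n\to n+1$, and let $x$ be the sum of its arrows. Let $\Phi$ be an equivalence from nilpotent $B$-modules to $\mathcal T_p$, extended to direct limits. Let $S_n$ be the image of the $n$-th simple module. Put $\lambda'_n=\lambda\cdot\underline{\dim}S_n$, and let $\Pi'$ be the deformed preprojective algebra of this cycle with parameter $\lambda'$.

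**Lemma 8.** *$\Phi$ lifts to an equivalence from the category of $\Pi'$-modules on which $x$ is locally nilpotent to $\mathcal C_p$.*

*Proof.* An exact functor from nilpotent $B$-modules to finite-dimensional vector spaces is a sum of functors $U\mapsto Ue_n$, because its dual is represented by an injective locally nilpotent module. So there is a natural identification of $A_0$-modules
$$\Phi U=\bigoplus_nUe_n\otimes_{\mathbb C}S_n.$$

For finite-dimensional $U,U'$, define a map $K(U',U)\to K(\Phi U',\Phi U)$ as follows. In degree $0$ it is $f\mapsto f\otimes1$. An element of degree $1$ is the off-diagonal block of a triangular $B$-module structure on $U'\oplus U$. Apply $\Phi$ to this module and take the off-diagonal block of the result.

This map is linear and natural in $U,U'$, because $\Phi$ is a linear functor. It is a chain map, as one sees by applying $\Phi$ to the isomorphism $(u',u)\mapsto(u',u+f(u'))$. It induces the isomorphisms given by $\Phi$ on $\operatorname{Hom}$ and $\operatorname{Ext}^1$.

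Its dual is therefore a quasi-isomorphism of two-term complexes. Hence the natural square
$$\begin{array}{ccc}C(\Phi U,\Phi U')&\xrightarrow{\partial}&\operatorname{Hom}_0(\Phi U,\Phi U')\\ \downarrow&&\downarrow\\ C(U,U')&\xrightarrow{\partial}&\operatorname{Hom}_0(U,U')\end{array}$$
is cartesian, where the lower row refers to $B$. Taking a direct limit in $U'$ and then an inverse limit in $U$ extends this to all locally nilpotent modules.

The right arrow is the partial trace over the $S_n$. For $U=U'$ it sends $\lambda$ to $\lambda'$. So the solutions of $\partial y=\lambda$ on $\Phi U$ correspond bijectively to the solutions of $\partial y=\lambda'$ on $U$.

Finally, let $f:U\to U'$ be a $B$-map between $\Pi'$-modules. The failure of $\Phi f$ to commute with the starred arrows is an element of $\ker\partial$ in the upper row. It maps to the corresponding element for $f$. The square is cartesian, so one vanishes if and only if the other does. ∎

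The next lemma is the familiar description of category $\mathcal O$ for a cyclic group. We give the computation because we need its explicit form. Let $\mathcal A_k$ be the category of the $\mathbb C[\nu]$-modules $\Lambda_1,\dots,\Lambda_k$.

**Lemma 9.** *$\mathcal C_p$ is the product, over the classes $c$, of the categories of linear functors from $\mathcal A_{k_{p,c}}$ to vector spaces.*

*Proof.* We work with $\Pi'$-modules $M$ as in Lemma 8. Let $y$ be the sum of the starred arrows, so that $xy-yx=\lambda'$. Put $\theta=xy$ and $\kappa=\lambda\cdot\delta$. Extend $\mu_n$ to all $n\in\mathbb Z$ by $\mu_n-\mu_{n-1}=\lambda'_n$. Then $\mu_{n+m}=\mu_n+\kappa$.

Both $x$ and $y$ intertwine $\theta-\mu_n$ on $Me_n$ with $\theta-\mu_{n+1}$ on $Me_{n+1}$. It follows that
$$x^jy^j=\prod_{i=0}^{j-1}(\theta-\mu_n+\mu_{n+i})\quad\text{on }Me_n.$$
So $\theta$ is locally finite on $Me_n$, with eigenvalues among the $\mu_n-\mu_i$, $i\ge n$.

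Represent each class by a number $c$. Let $M^c_n$ be the generalized eigenspace of $\theta$ on $Me_n$ with eigenvalue $\mu_n-c$. Since $\kappa\neq0$,
$$M=\bigoplus_c\bigoplus_{n\in\mathbb Z}M_n^c,$$
and the summand for each $c$ is a submodule.

Fix $c$, and put $k=k_{p,c}$. Let $n_1>\dots>n_k$ be the integers with $\mu_n=c$. Then $M^c_n=0$ for $n>n_1$. The locally nilpotent operator $\nu=\theta-\mu_n+c$ commutes with $x$ and $y$. Both composites of $x:M_n^c\to M^c_{n+1}$ and $y:M^c_{n+1}\to M_n^c$ equal $\nu+\mu_n-c$.

If $n\notin\{n_1,\dots,n_k\}$, this map $x$ is invertible, and $y$ is determined by $x$ and $\nu$. Identify spaces along these invertible maps. What remains are the spaces $U_l(M)=M^c_{n_l}$, with $U_0=0$, and maps $U_l\rightleftarrows U_{l-1}$. The relations say that the two composites $U_l\to U_{l\pm1}\to U_l$ agree for $1\le l<k$.

This is the presentation of $\mathcal A_k$ by the projections $\Lambda_l\to\Lambda_{l-1}$ and the injections $\nu:\Lambda_{l-1}\to\Lambda_l$. Indeed, the relations reduce any path to projections followed by injections, and the nonzero such paths form bases of the Hom spaces. Reversing the identifications recovers $M$ from these data. ∎

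Index by $s=(p,c,l)$, $1\le l\le k=k_{p,c}$, the objects
$$\mathcal I_s=D\operatorname{Hom}_{\mathbb C[\nu]}(-,\Lambda_l)\in\mathcal C.$$
Lemma 9 gives the following properties.

**(I1)** The $\mathcal I_s$ are injective and cogenerate $\mathcal C$. Finitely generated modules in $\mathcal C$ have finite length.

**(I2)** We have $U_k(\mathcal I_{p,c,l})=D\Lambda_l\cong\Lambda_l$. The morphisms $\mathcal I_{p,c,l}\to\mathcal I_{p,c,l'}$ induce exactly the $\mathbb C[\nu]$-linear maps $\Lambda_l\to\Lambda_{l'}$. There are no nonzero morphisms between different pairs $(p,c)$.

**(I3)** Put $\mathcal J_p=\bigoplus_c\mathcal I_{p,c,k_{p,c}}$. For $T\in\mathcal T$, let $\ell_p(T)$ be the length in $\mathcal T_p$ of the $p$-component of $T$. Then $\dim\operatorname{Hom}_A(T,\mathcal J_p)=\ell_p(T)$.

To see (I3), note that on $\mathcal I_{p,c,k}$ each map $U_l\to U_{l-1}$ has a one-dimensional kernel. As $c$ and $l$ vary, $n_l$ runs once through the residues modulo $m$. So each $S_n$ occurs once in the socle of the injective torsion module $\mathcal J_p$.

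## 7. Proof of Theorem B(1)

Call an $A$-module $L$ with $P\subset L\subset G$ a *lattice* if $L/P\in\mathcal T$. Then $G$ is the directed union of the lattices. Moreover $L_\Pi\subset G_\Pi$, with quotient $(G/L)_\Pi\in\mathcal C$. Put
$$H_s=\operatorname{Hom}_A(G,\mathcal I_s)=\operatorname{Hom}_\Pi(G_\Pi,\mathcal I_s),\qquad H_s(L)=\operatorname{Hom}_A(G/L,\mathcal I_s),\qquad H_s^+=H_s(P).$$
To a fat submodule $N$ attach its spaces of *conditions*
$$C_s=\{f\in H_s:f(N)=0\}.$$

**Step 1: duality.** We claim that $N\mapsto(C_s)$ is a bijection onto the families of subspaces satisfying:

* (i) every morphism $\mathcal I_s\to\mathcal I_{s'}$ carries $C_s$ into $C_{s'}$;
* (ii) for some lattice $L$, all $C_s$ contain $H_s(L)$ and $\sum_s\dim C_s/H_s(L)<\infty$.

A fat $N$ lies in some $L_\Pi$. By (I1),
$$C_s/H_s(L)=\operatorname{Hom}_\Pi(L_\Pi/N,\mathcal I_s),\tag{5}$$
and $L_\Pi/N$ has finite length. So (i) and (ii) hold. Since the $\mathcal I_s$ cogenerate, $N$ is the common kernel of its conditions.

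Conversely, given such a family, choose $f_i\in C_{s_i}$, $1\le i\le n$, spanning $\bigoplus_sC_s/H_s(L)$. Let $N$ be the kernel of
$$G_\Pi\to(G/L)_\Pi\oplus\bigoplus_i\mathcal I_{s_i}.$$
It is finitely generated because $N\subset L_\Pi$, so it is fat by Lemma 7(b). Each $C_s$ kills $N$. Any map $G_\Pi/N\to\mathcal I_s$ extends to the displayed direct sum, by injectivity. It therefore lies in $C_s$, by (i) and (ii). This proves the claim.

**Step 2: coordinates on $H_s$.** Let $s=(p,c,l)$. Let $t$ be the natural endomorphism of torsion modules supported at $p$ that corresponds under $\Phi$ to $x^m$. On $\mathcal I_s$ it is surjective, with kernel in $\mathcal T_p$. By (4), $t$ is invertible on $H_s$. Injectivity of $\mathcal I_s$ gives an exact sequence
$$0\to H_s^+\to H_s\to\operatorname{Hom}_A(P,\mathcal I_s)\to0.$$
Since $t$ is locally nilpotent on the $p$-component $R_p$ of $R$, the space $H_s^+=\operatorname{Hom}_A(R_p,\mathcal I_s)$ is $t$-adically complete and separated. Therefore $f\mapsto((t^{-i}f)|_P)_{i\geq0}$ is an isomorphism
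$$H_s\cong\varprojlim\big(\operatorname{Hom}_A(P,\mathcal I_s),\,t\big).$$

For a $B$-module $M$ as in §6, we have naturally
$$\operatorname{Hom}_A(P,\Phi M)=\bigoplus_{j\in\mathbb Z/m}(Me_j)^{r_j},\qquad r_j=\dim\operatorname{Hom}_0(W,S_j).$$
By (T2), $\sum r_j=r$.

Now let $M$ lie in the block $c$, so that $Me_j=\bigoplus_{n\equiv j}M^c_n$. Recall that $x$ identifies $M^c_n$ with $U_k(M)$ for $n\le n_k$, and that $M^c_n=0$ for $n>n_1$. Let $(u_i)\in\varprojlim(Me_j,t)$. For each $n\equiv j$, the components of $u_i$ in $M^c_{n-im}$, $i\gg0$, define one vector $\zeta_n\in U_k(M)$. The families $(\zeta_n)$ that occur are exactly those vanishing for $n\ll0$, and $t$ acts by the shift. So $\varprojlim(Me_j,t)\cong U_k(M)((t))$, naturally in $M$.

Together with (I2), this gives
$$H_{p,c,l}\cong\Lambda_l((t))^r.$$
Condition (i) becomes the second condition in the definition of $\mathsf{Sato}^{(k)}_r$.

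The subspace $H_s^+$ is given by $u_0=0$. It lies between $t^n\Lambda_l[[t]]^r$ and $t^{-n}\Lambda_l[[t]]^r$ for some $n$. If $m_p=1$, it equals $\mathbb C[[t]]^r$ after rescaling the identification by a power of $t$.

**Step 3: condition (ii).** For a lattice $L$, the space $H_s^+/H_s(L)=\operatorname{Hom}_A(L/P,\mathcal I_s)$ is finite-dimensional and killed by a power of $t$. It is zero for almost all $s$. So (ii) implies the remaining conditions defining $\mathsf{Gr}^{\rm ad}_r$.

Conversely, fix $n$ and a finite set $\Sigma\subset\mathbb X$. For each simple regular $S$, the space $\operatorname{Hom}_A(S,R)\cong\operatorname{Ext}^1_A(S,P)$ is finite-dimensional. Hence $\ker(t^n|R_p)$ is finite-dimensional. Define a lattice by
$$L/P=\bigoplus_{p\in\Sigma}\ker(t^n|R_p).$$
Injectivity of $\mathcal I_s$ gives $H_s(L)=t^nH_s^+$ for $p\in\Sigma$, and $H_s(L)=H_s^+$ otherwise. So every point of $\mathsf{Gr}^{\rm ad}_r$ satisfies (ii). ∎

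## 8. Proof of Theorem B(3)

Let $r=1$. By parts (1) and (2), and because regular modules have defect zero, it suffices to prove the next two lemmas.

**Lemma 10.** *In a stable framed representation with $\operatorname{def}V=0$, the $A$-module $V$ is regular.*

*Proof.* We may assume $Q$ is acyclic. Write $V=V_-\oplus V_0\oplus V_+$, with preprojective, regular and preinjective summands. Decompose $I:P\to V$ accordingly. Since $\operatorname{def}V=0$, it suffices to show that one of $V_\pm$ vanishes.

Suppose $I_-=0$, and put $V'=V_0\oplus V_+$. The element of $C(V',V/V')$ induced by $Y$ is killed by $\partial$. By (1) it is an $A$-map $V'(1)\to V_-$, and it vanishes by (T1). Stability gives $V_-=0$.

Suppose $I_-\ne0$. Nonzero submodules of preprojectives have negative defect, and $\operatorname{def}P=-1$. So $I_-$ is injective. Its cokernel has no preinjective summand, since the preimage of such a summand would have defect $\ge0$. Hence $\operatorname{Ext}^1_A(\operatorname{coker}I_-,V_+)=0$, and $I_+=fI_-$ for some $f:V_-\to V_+$.

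Replacing $V_-$ by the graph of $f$, we obtain an $A$-linear projection $\pi:V\to V_+$ with $\pi I=0$. Then $\partial(\pi Y)=\lambda$ on $V_+$. Lemma 7(a) gives $V_+=0$. ∎

**Lemma 11.** *A fat submodule $N$ has trivial symbol if and only if its point $C$ satisfies $\operatorname{ind}_pC=0$ for all $p$.*

*Proof.* Choose a lattice $L$ with $N\subset L_\Pi$. Put $M=L_\Pi/N\in\mathcal C$, and let $M_j$ be the image of $LF_j$. Put
$$O_j=M_j/M_{j-1}=L(j)/\operatorname{gr}_jN.$$

We first show that $M_j$ is regular for $j\gg0$. Let $T\subset M$ be a minimal regular submodule containing $M_0$. As in Lemma 7, $X=T/M_0$ is preinjective or zero. The cokernel of
$$TF_j/M_j\to TF_{j+1}/M_{j+1}$$
is a quotient of $X(j+1)$, so this map is onto for $j\gg0$. But $T\subset M_n$ for some $n$, so any $n$ consecutive such maps compose to zero. Thus $M_j=TF_j$ for $j\gg0$. This module is regular, being the image in $M$ of the $j$-th filtered piece of $T_\Pi$.

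For $j\gg0$, the surjections $O_j(1)\to O_{j+1}$ are maps in $\mathcal T$. The lengths cannot decrease forever, so these maps are eventually bijective. For such $j$, consider
$$0\to M_{j-1}(1)_\Pi\to(M_j)_\Pi\to M\to0,$$
where the first map sends the class of $\eta_a(z)$ to $z\otimes a^*-za^*\otimes1$. This sequence is exact. Indeed, its graded pieces are the identity of $M_j$ and the exact sequences $0\to M_{j-1}(i)\to M_j(i)\to O_{j+i}\to0$ for $i\geq1$.

Applying the exact functor $\operatorname{Hom}_\Pi(-,\mathcal J_p)$ and using (I3), we get $\dim\operatorname{Hom}_\Pi(M,\mathcal J_p)=\ell_p(O_j)$. With (5), this gives
$$\operatorname{ind}_pC=\ell_p\big(L(j)/\operatorname{gr}_jN\big)-\ell_p\big(L(j)/P(j)\big)\qquad(j\gg0).$$
So trivial symbol implies that all indices vanish.

For the converse, it suffices to show that a submodule of $L'=L(j)$ with regular quotient is determined by the lengths $\ell_p$ of that quotient. The module $L'$ is preprojective of defect $-1$ or, for a cycle, indecomposable projective. In both cases, for every $p$,
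$$\sum_{S\text{ simple in }\mathcal T_p}\dim\operatorname{Hom}_A(L',S)=1.$$
So all such submodules whose quotient has $\ell_p>0$ lie in the kernel of one and the same surjection onto a simple object of $\mathcal T_p$. That kernel is again a module of the same kind as $L'$. Induction on the total length finishes the proof. ∎

This completes the proof of Theorem B.
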